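# ISOSCATTERING MANIFOLDS AND THE CONVERSE TO SUNADA'S THEOREM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every pair of strongly isoscattering Schottky three-manifolds comes from the Sunada construction, and that a single nonzero intertwiner of the scattering operators already forces a common finite cover. The same holds for Zariski dense Schottky groups in every dimension, and for all non-elementary convex co-compact Kleinian groups of infinite covolume whose limit set is not a round circle. Some such hypothesis is necessary: in every dimension at least 14 we construct strongly isoscattering Schottky manifolds with no common finite cover.

## 1. Introduction

Brooks, Gornet, and Perry [6] used the Sunada construction [23] to produce non-isometric Schottky three-manifolds that scattering theory cannot tell apart. In this paper we ask whether there is any other way to produce such manifolds.

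Throughout, a convex co-compact manifold is a quotient $X=\Gamma\backslash\mathbb H^{n+1}$ of infinite volume, where $n\ge2$ and $\Gamma$ is a torsion-free convex co-compact subgroup of $G=\mathrm{Isom}(\mathbb H^{n+1})$. We write $\Lambda$ for the limit set, $\Omega=S^n\setminus\Lambda$ for the domain of discontinuity, and $\partial\bar X=\Gamma\backslash\Omega$. Once a defining function is chosen, the scattering operator $S_X(s)$ is a meromorphic family of operators on $C^\infty(\partial\bar X)$.

An *intertwiner* between $X_1$ and $X_2$ is a linear map $T:C^\infty(\partial\bar X_1)\to C^\infty(\partial\bar X_2)$, independent of $s$, such that $TS_{X_1}(s)=S_{X_2}(s)T$ for some choice of defining functions. As in [6], the manifolds are *strongly isoscattering* if there is a bijective intertwiner. They then have the same scattering poles, with the same multiplicities.

We call $X_1$ and $X_2$ *commensurable* if they have a common finite Riemannian cover. They form a *Sunada pair* if, after conjugation, $\Gamma_1$ and $\Gamma_2$ have finite index in a discrete group $\Gamma_0\subset G$, possibly with torsion, and the $\Gamma_0$-modules $\mathbb C[\Gamma_1\backslash\Gamma_0]$ and $\mathbb C[\Gamma_2\backslash\Gamma_0]$ are isomorphic. Theorem 4.4 of [6] shows that the Sunada construction yields strongly isoscattering manifolds. Our main result contains the converse:

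**Theorem 5.1.** *Let $X_1$ and $X_2$ be convex co-compact manifolds of dimension $n+1$. Suppose that either*

(a) *$\Lambda_1$ is totally disconnected and lies in no round $(n-2)$-sphere, or*

(b) *$n=2$, $X_1$ is orientable, and $\Lambda_1$ is infinite and is not a round circle.*

*Then:*

(i) *there is a nonzero continuous intertwiner if and only if $X_1$ and $X_2$ are commensurable;*

(ii) *$X_1$ and $X_2$ are strongly isoscattering if and only if they form a Sunada pair.*

Hypothesis (a) covers every Schottky three-manifold of genus at least two, and every Zariski dense Schottky group in any dimension. There is no genericity or arithmeticity assumption, and no further condition on $X_2$ or on the defining functions.

Round circles must be excluded in (b). Consider the Fuchsian manifolds $\mathbb R\times S$, where $S$ is a closed hyperbolic surface. Their scattering operators act on locally constant functions by a matrix that does not depend on $S$, so any two of them admit a nonzero intertwiner. Our second result shows that the condition on spheres in (a) cannot be dropped either:

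**Theorem 6.1.** *In every dimension $n+1\ge14$ there are strongly isoscattering classical Schottky manifolds of genus five that are not commensurable. In every dimension $n+1\ge8$ there are strongly isoscattering classical Schottky manifolds that do not form a Sunada pair.*

When $T$ is induced by a diffeomorphism of the boundaries, Sá Barreto [22] proved that the scattering operator determines an asymptotically hyperbolic manifold. The difficulty in Theorem 5.1 is that $T$ comes with no correspondence between boundary points. Pesce [19] proved a converse to Sunada's theorem for generic metrics, assuming a common cover.

Whether isospectral closed hyperbolic manifolds must be commensurable is a question of Reid. There are positive results for arithmetic manifolds [21, 7, 20], and counterexamples among locally symmetric spaces of higher rank [17]; see [15] for recent work on congruence manifolds. In infinite volume, Courtois and Kim [8] prove a finiteness theorem for the length spectrum, and Battista, Le Quellec, and Souto [2] prove generic rigidity results for quasi-Fuchsian groups. The examples in [5, 6] are Sunada pairs. To our knowledge, Theorem 6.1 gives the first isoscattering Schottky manifolds that are not.

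Theorem 5.1 does use an intertwiner. We do not settle whether equality of the scattering poles alone forces two Schottky three-manifolds to be commensurable.

In §2 we pass from the scattering operator to a family of averaging operators on the boundary. In §3 we show that the functions commuting with an intertwiner cut the boundaries into equidistant fibers. We prove in §4 that some fiber is finite, and in §5 we build the group $\Gamma_0$ from such a fiber. The examples are constructed in §6.

## 2. Scattering Theory

A defining function $\rho$ determines a metric $h$ in the conformal class of $\partial\bar X$. Let $\Re s\ge n/2$, where $2s-n\notin\mathbb Z$ and $s(n-s)$ is not an eigenvalue. For $\phi\in C^\infty(\partial\bar X)$ there is a unique solution of $(\Delta_X-s(n-s))u=0$ of the form

$$u=\rho^{n-s}u_-+\rho^su_+,\qquad u_\pm\in C^\infty(\bar X),\quad u_-|_{\partial\bar X}=\phi, \tag{2.1}$$

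and $S_X(s)\phi=u_+|_{\partial\bar X}$. This is an elliptic pseudodifferential operator of order $2\Re s-n$. It is meromorphic in $s$, and $S_X(s)^*=S_X(\bar s)$ on $L^2(\partial\bar X,h)$; see [11, 18]. All integrals over the boundary or over $\Omega$ are taken with respect to $h$.

Identify $S^n$ with the set of rays in the forward light cone of $\mathbb R^{n+1,1}$. There is a unique section $\xi$ of the cone over $\Omega$ that induces the lifted metric $h$, and it is $\Gamma$-equivariant. If $h=e^{2\omega}|dx|^2$ in stereographic coordinates, then

$$Q(x,y):=-2\langle\xi(x),\xi(y)\rangle=e^{\omega(x)+\omega(y)}|x-y|^2 .$$

Since $\partial\bar X$ is compact, $\xi(y)\to\infty$ as $y\to\Lambda$. Hence the sets $\{Q\le r\}$ are compact modulo $\Gamma$. The ratio of $Q^{1/2}$ to the $h$-distance tends uniformly to 1 as either of them tends to 0.

For $\Re s>n$, the solution (2.1) is the Poisson integral $c(s)\int_\Omega(-2\langle z,\xi(y)\rangle)^{-s}\phi(y)\,dy$, where $c(s)=\pi^{-n/2}\Gamma(s)/\Gamma(s-n/2)$. This gives the standard formula

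$$S_X(s)\phi(x)=c(s)\ \mathrm{f.p.}\!\int_\Omega Q(x,y)^{-s}\phi(y)\,dy, \tag{2.2}$$

in which the finite part at $y=x$ is defined by analytic continuation in $s$.

We first dispose of the easy half of Theorem 5.1, which is the transplantation argument of [4, 6].

**Lemma 2.1.** *Let $\Lambda_1$ be infinite. If $X_1$ and $X_2$ are commensurable, there is a nonzero continuous intertwiner. If they form a Sunada pair, there is a bijective one.*

*Proof.* After conjugation, $\Gamma_1\cap\Gamma_2$ has finite index in both groups, so they have the same limit set. Its stabilizer in $G$ acts properly on $\Omega$, and so preserves some conformal metric $h$. By (2.2), both scattering operators are then restrictions of one operator on $\Omega$ that commutes with this stabilizer.

The map $\phi\mapsto\sum_{\gamma\in(\Gamma_1\cap\Gamma_2)\backslash\Gamma_2}\phi\circ\gamma$ is therefore an intertwiner, and it is nonzero on constants. For a Sunada pair, identify $C^\infty(\partial\bar X_i)$ with the $\Gamma_0$-invariants in $C^\infty(\Omega)\otimes\mathbb C[\Gamma_i\backslash\Gamma_0]$, and apply the isomorphism of the second factors. □

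From here through §5, $T$ is an intertwiner that is either continuous and nonzero, or bijective. We put

$$\Sigma_i=\partial\bar X_i,\qquad\Sigma=\Sigma_1\sqcup\Sigma_2,\qquad S(s)=S_{X_1}(s)\oplus S_{X_2}(s).$$

**Lemma 2.2.** *There is a bounded self-adjoint operator $\mathcal T\ne0$ on $L^2(\Sigma)$ that maps each $L^2(\Sigma_i)$ into the other, is continuous on $C^\infty(\Sigma)$, and commutes with $S(s)$. If $T$ is bijective, then $\mathcal T^2=1$.*

*Proof.* Let $s_0=n+\frac14$. Each eigenspace $V_i^\lambda$ of $S_{X_i}(s_0)$ is finite dimensional, and

$$C^\infty(\Sigma_i)=V_i^\lambda\oplus(S_{X_i}(s_0)-\lambda)C^\infty(\Sigma_i).$$

So $T$ intertwines the orthogonal projections onto these eigenspaces. In terms of the corresponding blocks, $T_\lambda S_1^{\lambda\mu}(s)=S_2^{\lambda\mu}(s)T_\mu$. Combining this with the adjoint relation gives

$$T_\lambda^*T_\lambda\,S_1^{\lambda\mu}(s)=S_1^{\lambda\mu}(s)\,T_\mu^*T_\mu .$$

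It follows that the partial isometries $U_\lambda$ in the polar decompositions of the $T_\lambda$ satisfy the same block relations as the $T_\lambda$.

The operator $U=\bigoplus U_\lambda$ is nonzero, and is unitary if $T$ is bijective. Both $U$ and $U^*$ are continuous on $C^\infty$, because they intertwine the elliptic operators $S_{X_i}(s_0)$. Take $\mathcal T=\begin{pmatrix}0&U^*\\U&0\end{pmatrix}$. □

For $\chi\in C_c^\infty(0,\infty)$, define a smoothing operator on each $\Sigma_i$, and so on $\Sigma$, by

$$A_\chi\phi(x)=\int_\Omega\chi(Q(x,y))\,\phi(y)\,dy .$$

Call $\chi$ *admissible* if $\int_0^\infty\chi(Q)Q^{j/2-1}\,dQ=0$ for all integers $n\le j\le2n$. Any $\chi$ can be made admissible by changing it on an arbitrarily small interval $(0,\varepsilon)$.

**Lemma 2.3.** *If $\chi$ is admissible, then $A_\chi$ commutes with $\mathcal T$.*

*Proof.* For smooth $\phi$ and $\psi$, let $m_{\phi,\psi}$ be the image under $Q$ of the measure $\phi(y)\overline{\psi(x)}\,dx\,dy$ on $\bigsqcup_i\Gamma_i\backslash(\Omega_i\times\Omega_i)$. Put $m=m_{\mathcal T\phi,\psi}-m_{\phi,\mathcal T\psi}$.

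Near 0, the density of $m$ is $Q^{n/2-1}$ times a smooth function of $Q^{1/2}$. Let $p(Q)$ be the part of its expansion involving $Q^{j/2-1}$ with $n\le j\le2n$. For $\Re s=n+\frac14$, formula (2.2) gives

$$0=\mathrm{f.p.}\!\int_0^\infty Q^{-s}\,dm=\int_0^\infty Q^{-s}\,\big(dm-p(Q)\,dQ\big),$$

and the last integral converges absolutely. The Mellin transform is injective, so $dm=p(Q)\,dQ$. Therefore $\int\chi\,dm=0$. □

## 3. The Fibers of an Intertwiner

Let $\mathcal A$ be the von Neumann algebra of functions in $L^\infty(\Sigma)$ that commute with $\mathcal T$. Let $\mathcal C=\mathcal A\cap C(\Sigma)$, and let $\mathcal C^1$ be the set of real $C^1$ functions in $\mathcal C$. A *fiber* is a maximal subset of $\Sigma$ on which every element of $\mathcal C$ is constant. By the Stone–Weierstrass theorem, $\mathcal C$ consists of all continuous functions that are constant on fibers.

We give two ways of producing elements of $\mathcal C$. The first is to pass from a set to its metric neighborhoods, an idea taken from Belishev's wave spectrum [3]. It rests on the following support theorem, whose proof adapts the classical argument for the Radon transform [12].

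For an open set $O\subset\Sigma_i$ with preimage $\tilde O\subset\Omega_i$, and for $0<r\le\infty$, let $N_r(O)$ be the image in $\Sigma_i$ of $\{y:Q(x,y)<r\text{ for some }x\in\tilde O\}$.

**Lemma 3.1.** *The space $L^2(N_r(O))$ is the closed span of $L^2(O)$ and the spaces $A_\chi L^2(O)$, where $\chi$ is admissible and supported in $(0,r)$.*

*Proof.* These spaces lie in $L^2(N_r(O))$. Let $v$ be orthogonal to all of them, and lift it to $\Omega$. Then $v=0$ on $\tilde O$, and

$$\int_\Omega\chi(Q(x,y))\,v(y)\,dy=0\qquad(x\in\tilde O). \tag{3.1}$$

Since $v$ vanishes near $x$, the values of $\chi$ near 0 do not matter. Thus (3.1) holds for every smooth $\chi$ on $(0,\infty)$ that vanishes beyond some $r'<r$. We claim that each coordinate of $\xi(y)v(y)$ has this same property.

Fix $x$ and $\chi$, and for $w\in\mathbb R^{n+1,1}$ set

$$\Psi(w)=\int_\Omega\chi(-2\langle w,\xi(y)\rangle)\,v(y)\,dy .$$

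For $w$ near $t\xi(x)$ and $y\in\operatorname{supp}v$, the argument of $\chi$ is comparable to $tQ(x,y)$. So $\Psi$ is smooth near the ray $\{t\xi(x):t\ge1\}$, and vanishes near $t\xi(x)$ when $t$ is large.

By (3.1), $\Psi$ vanishes on the light cone near this ray, so $\Psi=\langle w,w\rangle\Psi_1$ with $\Psi_1$ smooth. Also $\Box\Psi=0$, because $\xi(y)$ is null. Along the ray this equation reads

$$2(n+2)\Psi_1+4t\,\partial_t\Psi_1=0 .$$

Since $\Psi_1$ vanishes for large $t$, it vanishes on the whole ray. Hence $d\Psi=0$ at $\xi(x)$, that is, $\int\chi'(Q(x,y))\,\xi(y)v(y)\,dy=0$. Every function in our class has the form $\chi'$, which proves the claim.

By induction, the compactly supported measure $\chi(Q(x,y))v(y)\,dy$ annihilates every polynomial in $\xi(y)$, and so is zero. Thus $v=0$ on $N_r(O)$. □

For $E\subset\Sigma$, let $d_E$ be the $h$-distance to $E$. It is infinite on components that miss $E$.

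**Lemma 3.2.** *If $O\subset\Sigma$ is open and $1_O\in\mathcal A$, then $d_O$ is constant on fibers. The same holds for $d_F$, for every fiber $F$.*

*Proof.* By Lemmas 2.3 and 3.1, applied on each $\Sigma_i$, the space $L^2(N_r(O))$ is $\mathcal T$-invariant. So $1_{N_r(O)}\in\mathcal A$.

Apply the operation $N_{(r/k)^2}$ to $O$ a total of $k$ times. Given $\varepsilon>0$, the result lies between $\{d_O<r-\varepsilon\}$ and $\{d_O<r+\varepsilon\}$ when $k$ is large. Taking countable unions shows that the indicator of each set $\{d_O<r\}$ belongs to $\mathcal A$. Integrating in $r$ gives $\min(d_O,R)\in\mathcal C$ for every $R$.

A fiber $F$ is the zero set of some $f\ge0$ in $\mathcal C$, and $d_F$ is the limit of the distances to the sets $\{f<1/k\}$. □

The fibers therefore give an equidistant decomposition of each component of $\Sigma$. By a theorem of Kapovitch and Lytchak [14, Theorem 1.1], every leaf of an equidistant decomposition of a Riemannian manifold into closed sets has positive reach: all points close enough to the leaf have a unique nearest point on it. In particular:

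**Lemma 3.3.** *For each fiber $F$ there is $r_F>0$ such that $d_F$ is $C^1$, with unit gradient, on $\{0<d_F<r_F\}$.*

The second source of functions is the high-frequency limit, in which the scattering operator detects the renormalized lengths, or sojourn times, of geodesics. For $\zeta\in S^n$ choose a vector $\hat\zeta$ on the corresponding ray, and put

$$\ell_\zeta(y)=\log(-\langle\xi(y),\hat\zeta\rangle).$$

Up to additive constants, $\ell_\zeta=\omega+\log|y-\zeta|^2$ and $\ell_\infty=\omega$. Hence $\zeta\mapsto d\ell_\zeta(y)$ is a diffeomorphism from $S^n\setminus\{y\}$ onto $T_y^*\Omega$.

For $f\in\mathcal C^1$, let $\zeta_f(y)$ be the point $\zeta$ for which $d\ell_\zeta(y)=df(y)$. Define a continuous function $Q_f:\Sigma\to(0,\infty]$ by

$$Q_f(y)=\begin{cases}Q(\zeta_f(y),y)&\text{if }\zeta_f(y)\in\Omega,\\ \infty&\text{if }\zeta_f(y)\in\Lambda.\end{cases}$$

**Lemma 3.4.** *For $f,f'\in\mathcal C^1$, the functions $Q_f$ and $h(df,df')$ are constant on fibers.*

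*Proof.* Let $\chi\in C_c^\infty(0,\infty)$. The function

$$\chi_\lambda=(i\lambda)^{-n-1}\prod_{j=n}^{2n}\Big(Q\partial_Q+\frac j2\Big)\big(\chi\,Q^{i\lambda}\big)=\big(\chi+O(\lambda^{-1})\big)Q^{i\lambda}$$

is admissible. So $P_\lambda=\lambda^{n/2}A_{\chi_\lambda}e^{-i\lambda f}$ commutes with $\mathcal T$. For smooth $\phi$ and $\psi$, the inner product $(P_\lambda\phi,P_\lambda\psi)$ equals

$$\lambda^n\iiint e^{i\lambda[(\ell_x-f)(y)-(\ell_x-f)(y')]}\Big(\chi(Q(x,y))\overline{\chi(Q(x,y'))}+O(\lambda^{-1})\Big)\phi(y)\overline{\psi(y')}\,dx\,dy'\,dy .$$

Here $y$ runs over a fundamental domain, the amplitude is compactly supported, and the error is $O(\lambda^{-1})$ in $C^\infty$.

In stereographic coordinates, the $x$-gradient of the phase has length $2|y-y'|/(|x-y||x-y'|)$. Integration by parts shows that the $x$-integral is $O((1+\lambda|y-y'|)^{-N})$ for every $N$. We may therefore put $y'=y+u/\lambda$ and use dominated convergence. The exponent tends to $i(df(y)-d\ell_x(y))\cdot u$.

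Now substitute $\eta=d\ell_x(y)$, for which $dx=(Q/2)^n\,d\eta$. Fourier inversion gives

$$\lim_{\lambda\to\infty}(P_\lambda\phi,P_\lambda\psi)=\pi^n\int_\Sigma|\chi(Q_f)|^2\,Q_f^{\,n}\,\phi\bar\psi ,$$

where the integrand is zero at points with $Q_f=\infty$. Since $(P_\lambda\mathcal T\phi,P_\lambda\psi)=(P_\lambda\phi,P_\lambda\mathcal T\psi)$, the function $|\chi(Q_f)|^2Q_f^{\,n}$ lies in $\mathcal C$. As $\chi$ is arbitrary, $Q_f$ is constant on fibers.

Finally, the formula for $\ell_\zeta$ shows that $R^2Q_{Rf}\to4/|df|_h^2$ pointwise as $R\to\infty$. So $|df|_h^2$ is constant on fibers, and we polarize. □

## 4. Finiteness of the Fibers

Let $q\ge0$ be the largest number of functions in $\mathcal C^1$ whose differentials are independent at some point of $\Sigma_1$. This section proves:

**Proposition 4.1.** *Under either hypothesis of Theorem 5.1, $q=n$.*

Both cases use the following lemma.

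**Lemma 4.2.** *Suppose that $f_1,\dots,f_q\in\mathcal C^1$ have independent differentials on an open set $W\subset\Sigma_1$. Then every component of a level set of $(f_1,\dots,f_q)|_W$ lies in one fiber.*

*Proof.* Suppose that such a component meets a fiber $F$ but is not contained in it. Along a $C^1$ path in the component that leaves $F$, the function $d_F$ has nonzero derivative at some point where $0<d_F<r_F$. Composing $d_F$ with a function supported in $(0,r_F)$ gives an element of $\mathcal C^1$ whose differential at that point is independent of $df_1,\dots,df_q$. This contradicts the choice of $q$. □

*Proof of Proposition 4.1 in case (a).* Suppose that $q<n$. Choose $f_1,\dots,f_q\in\mathcal C^1$ whose differentials are independent somewhere on $\Sigma_1$, and let $W\subset\Sigma_1$ be the set where they are independent. By Lemma 3.4 their Gram determinant is constant on fibers. So if a fiber $F$ meets $W$, then $F\cap\Sigma_1\subset W$.

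By Lemma 4.2, a component $L$ of $F\cap\Sigma_1$ is a closed $C^1$ submanifold of dimension $n-q>0$, with conormal bundle spanned by the $df_j$. Let $\tilde L$ be a component of its preimage in $\Omega_1$.

We claim that *if $\zeta\in\Lambda_1$ and $\ell_\zeta|_{\tilde L}$ has a critical point, then $\ell_\zeta|_{\tilde L}$ is constant.* At a critical point $y_0$ we have $d\ell_\zeta=df$, for some constant linear combination $f$ of the $f_j$. Then $\zeta_f(y_0)=\zeta$, so $Q_f(y_0)=\infty$. By Lemma 3.4, $\zeta_f$ maps all of $\tilde L$ into $\Lambda_1$. Since $\Lambda_1$ is totally disconnected, $\zeta_f\equiv\zeta$ on $\tilde L$. Thus $d\ell_\zeta=df$ at every point of $\tilde L$, and the claim follows.

Suppose first that $\tilde L$ is compact. Then every $\ell_\zeta$ with $\zeta\in\Lambda_1$ is constant on $\tilde L$. So the differences $\xi(y)-\xi(y')$, for $y,y'\in\tilde L$, are orthogonal to all the vectors $\hat\zeta$. By hypothesis these vectors span a Lorentzian subspace of codimension at most one. Hence $\xi(\tilde L)$ lies on a spacelike line. Such a line meets the light cone in at most two points, a contradiction.

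Suppose next that $\tilde L$ is not compact. Its stabilizer $\Gamma'\subset\Gamma_1$ acts on it co-compactly and contains a loxodromic element $\gamma$, with fixed points $\gamma^\pm$. As $k\to\pm\infty$, the vector $\gamma^k\xi(y)$ tends to infinity in the direction of $\gamma^\pm$. Every $\zeta$ differs from one of these two points, so $\ell_\zeta$ is unbounded on $\tilde L$. By the claim, no $\ell_\zeta|_{\tilde L}$ with $\zeta\in\Lambda_1$ has a critical point. Since $\Gamma'\backslash(\tilde L\times\Lambda_1)$ is compact, all these functions have gradient of length at least $2c$, for some $c>0$.

Choose $\zeta\in\Lambda_1\setminus\{\gamma^\pm\}$ and place it at $\infty$, so that $\ell_\zeta=\omega$. Give $\tilde L$ a compatible smooth structure, and choose a smooth vector field $V$ on it with $|V|_h\le1$ and $d\omega(V)\ge c$. The field is complete, and its Euclidean length is at most $e^{-\omega}$. So the trajectory from $y$ converges, locally uniformly in $y$, to a point $e(y)$ with

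$$|e(y)-y|\le c^{-1}e^{-\omega(y)}.$$

Since $\omega\to\infty$ along the trajectory, $e(y)\in\Lambda_1$. The map $e$ is continuous, and is therefore constant. But $\omega(\gamma^ky)\to\infty$ as $k\to\pm\infty$, so $e(\gamma^ky)\to\gamma^\pm$. This is a contradiction. □

In case (b) we need one more source of functions, which comes from the shape of the ends. Let $n=2$. Near infinity the hyperbolic metric has the form

$$dr^2+z\,h\big((1-B/z)\,\cdot\,,(1-B/z)\,\cdot\,\big),\qquad z=e^{2r}. \tag{4.1}$$

Here $B$ is a smooth self-adjoint endomorphism of $T\Sigma$ that satisfies the Codazzi equation $d^\nabla B=0$, and $h$ has curvature $2\operatorname{tr}B$; see [16]. A point is *umbilic* if $B$ is scalar there. At the other points, let $\kappa_1>\kappa_2$ be the eigenvalues of $B$, with unit eigenvectors $e_1,e_2$.

**Lemma 4.3.** *For $\chi\in C_c^\infty(\mathbb R)$, the function $\sum_{a=1}^2(e_a\kappa_a)^4\chi(\kappa_a)$, extended by zero to the umbilic points, belongs to $\mathcal A$.*

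*Proof.* Put $J=\det(1-B/z)$, $R=(z-B)^{-1}$, and $\eta=\frac12\nabla\log J=-\frac12\operatorname{tr}(R\nabla B)$. Conjugation by $e^rJ^{1/2}$ turns the Laplacian of (4.1) into $-\partial_r^2+1+zH(z)$, where

$$H(z)=-\operatorname{div}R^2\nabla+\Big[\operatorname{div}(R^2\eta)+h(\eta,R^2\eta)+z\big((\operatorname{tr}R)^2-2\operatorname{tr}R^2\big)\Big].$$

For large $|z|$, expand $zH(z)=\sum_{j\ge1}z^{-j}H_j$. Up to constants, the $H_j$ are Juhl's building blocks for the conformal powers of the Laplacian; compare [10].

The formal solution $e^{(s-1)r}\sum_kz^{-k}w_k$ of the conjugated eigenvalue equation satisfies

$$4k(s-1-k)\,w_k=-\sum_{j=1}^kH_jw_{k-j}.$$

At $s=1+k$ with $k\ge1$, the number $s(2-s)\le0$ is not an eigenvalue. By [11, Proposition 3.6], the residue of $S(s)$ there is minus the residue of the map $w_0\mapsto w_k$. This is $H_k/4k$ plus a universal noncommutative polynomial in $H_1,\dots,H_{k-1}$. By induction, $\mathcal T$ commutes with every $H_j$. It therefore commutes with the differential operators

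$$E(N)=\frac1{2\pi i}\oint e^{iNz}H(z)\,dz,\qquad N>0,$$

where the contour is a large circle.

We have $\nabla R=R(\nabla B)R$ and $zR=1+BR$. So the coefficients of $H(z)$ are sums of contractions of smooth tensors with at most four factors $R$. The terms with four factors have differential order zero and contain $\nabla B$.

Diagonalize $B$ at a point. The contour integral of a term with $k$ factors is then a combination of divided differences of $e^{iNz}$ at $k$ real points, so it is $O(N^{k-1})$, uniformly on $\Sigma$. Thus, for smooth $\phi$,

$$N^{-3}E(N)\phi=m_N\phi+O(N^{-1}),$$

where the uniformly bounded functions $m_N$ come from the terms with four factors.

At almost every umbilic point, the traceless part of $B$ has zero derivative. The Codazzi equation then gives $\nabla B=0$, and so $m_N=0$. At a non-umbilic point, the coefficient of $(z-\kappa_a)^{-4}$ in $H(z)$ is $(-\frac32+\frac14)(e_a\kappa_a)^2$. Hence

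$$m_N=\frac{5i}{24}\sum_a(e_a\kappa_a)^2e^{iN\kappa_a}+o(1).$$

For real $\tau$, divide the identity

$$(E(N+\tau)\mathcal T\phi,E(N)\psi)=(E(N+\tau)\phi,E(N)\mathcal T\psi)$$

by $N^6$, average over $N\in[N_0,2N_0]$, and let $N_0\to\infty$. The cross terms average to zero because $\kappa_1\ne\kappa_2$. Dominated convergence gives $\sum_a(e_a\kappa_a)^4e^{i\tau\kappa_a}\in\mathcal A$. Now integrate in $\tau$ against the Fourier transform of $\chi$. □

*Proof of Proposition 4.1 in case (b).* Suppose that $q\le1$. Fix a component $\Sigma'$ of $\Sigma_1$. It is a closed orientable surface of genus at least two.

*Step 1: $\Sigma'$ lies in one fiber.* Suppose not. By Lemma 3.3, $q=1$. Let $F$ be a fiber that meets $\Sigma'$. The set $F\cap\Sigma'$ has empty interior, since the distance to another fiber meeting $\Sigma'$ is a positive constant on it.

A connected planar set with positive reach and empty interior is a point or a one-manifold, possibly with boundary [9]. Positive reach is a local property that does not depend on the metric [1]. So $F\cap\Sigma'$ is a finite disjoint union of points, arcs, and circles, and its Euler characteristic is nonnegative.

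Cover $\Sigma'$ by finitely many sets $\{d_{F_j}<r_{F_j}\}$, with the $F_j$ distinct. By Lemma 4.2, the fibers in $\Sigma'\setminus\bigcup F_j$ are locally the level curves of one of the $d_{F_j}$. Their tangents form a continuous line field.

Remove from $\Sigma'$ small disjoint neighborhoods $\{d_{F_j}<\varepsilon\}$. What remains carries a line field tangent to its boundary, so it has Euler characteristic zero. Each neighborhood deformation retracts onto $F_j\cap\Sigma'$. Thus $\Sigma'$ has nonnegative Euler characteristic, which is false.

*Step 2: $e_1\kappa_1=e_2\kappa_2=0$ at the non-umbilic points of $\Sigma'$.* Otherwise some $\kappa_a$ takes an interval of values on the set where $e_a\kappa_a\ne0$. Fix $y_0\in\Sigma'$. Choose $\chi\ge0$ that is positive somewhere on this interval and vanishes near the eigenvalues of $B(y_0)$.

The set $O$ where the function of Lemma 4.3 is positive is open, and $1_O\in\mathcal A$. It meets $\Sigma'$ but misses a neighborhood of $y_0$. So $d_O$ is not constant on $\Sigma'$, contrary to Lemma 3.2 and Step 1.

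*Step 3: every point of $\Sigma'$ is umbilic.* Take the frame $e_1,e_2$ positively oriented, with dual coframe $e^1,e^2$, and put $\delta=\kappa_1-\kappa_2$. The Codazzi equation reads

$$d(\delta e^1)=-d\kappa_2\wedge e^1,\qquad d(\delta e^2)=d\kappa_1\wedge e^2 .$$

Both right sides vanish by Step 2. So $\Phi=\delta^2(e^1+ie^2)^2$ is a holomorphic quadratic differential away from the umbilic points. It extends continuously by zero, and so is holomorphic on $\Sigma'$ by Radó's theorem.

If $\Phi\not\equiv0$, it has a zero, near which $\Phi=w^m\,dw^2$ in a suitable coordinate, with $m\ge1$. The traceless part of $B$ corresponds to the quadratic form $\Re\Phi/2\delta$, so $w^m/|w|^{m/2}$ must be smooth. A smooth function homogeneous of degree $m/2$ is a polynomial of that degree, and cannot have angular frequency $m$. Hence $\Phi\equiv0$.

*Step 4.* The Codazzi equation now shows that $B$ is a constant scalar on $\Sigma'$, and the constant is negative by Gauss–Bonnet. The level surfaces of $r$ in (4.1) are closed and totally umbilic, with principal curvature less than one. They therefore lift to complete equidistant surfaces of planes. So a component $D$ of $\Omega_1$ over $\Sigma'$ is a round disk, and $h|_D$ is a multiple of its Poincaré metric.

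For $f=0$, the map $\zeta_f|_D$ is the reflection in $\partial D$. Indeed, this is clear at the center of the disk, and follows elsewhere by equivariance. The open disk complementary to $\bar D$ meets $\Lambda_1$, since $\Lambda_1\ne\partial D$. It also meets $\Omega_1$, since $\Lambda_1$ is nowhere dense. So $Q_0$ takes both finite and infinite values on $\Sigma'$. This contradicts Lemma 3.4 and Step 1. □

## 5. The Converse to Sunada's Theorem

We can now prove:

**Theorem 5.1.** *Suppose that $X_1$ satisfies (a) or (b) of §1. Then $X_1$ and $X_2$ admit a nonzero continuous intertwiner if and only if they are commensurable. They are strongly isoscattering if and only if they form a Sunada pair.*

*Proof.* By Lemma 2.1, only the "only if" statements remain. We first show that $\mathcal T$ is a transplantation on some open set.

By Proposition 4.1 and Lemma 3.4, there are $f_1,\dots,f_n\in\mathcal C^1$ whose differentials are independent at every point of some fiber $F$. The map $\mathbf f=(f_1,\dots,f_n)$ is constant on $F$, so $F$ is finite. For small $\varepsilon$, the $\varepsilon$-balls $O_p$ about the points $p\in F$ are disjoint, and $\mathbf f$ is a $C^1$ chart on each of them.

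A fiber $F'$ that meets one of these balls meets all of them, because $d_{F'}$ is constant on $F$. It meets each ball only once, because $\mathbf f$ is constant on $F'$. The fibers therefore identify all the balls with a fixed one, $O=O_{p_0}$. The identifications preserve $\mathbf f$ and the Gram matrix $h(df_j,df_k)$, so they are isometries.

Thus $L^2(\bigcup O_p)=L^2(O)\otimes\mathbb C^F$. Every function in $C_c(O)$, copied to all the balls, belongs to $\mathcal C$. So $\mathcal T$ preserves this space and acts on it by a measurable family of matrices $t(x)$, $x\in O$.

Lift each ball to $\Omega_1$ or $\Omega_2$, and let $\xi_p$ be the resulting map from $O$ to the light cone. The compression of $A_\chi$ to the balls has the matrix kernel

$$K_\chi(x,y)_{pp'}=\sum_{\gamma\in\Gamma_i}\chi\big(-2\langle\xi_p(x),\gamma\xi_{p'}(y)\rangle\big)\qquad\text{for }p,p'\in\Sigma_i .$$

The entry is zero if $p$ and $p'$ lie in different $\Sigma_i$. Apply Lemma 2.3 to a countable dense set of admissible functions. For almost every $(x,y)$ we obtain

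$$t(x)K_\chi(x,y)=K_\chi(x,y)\,t(y) \tag{5.1}$$

for all admissible $\chi$. When $x\ne y$, the arguments of $\chi$ form a discrete set bounded away from 0. So (5.1) holds for every $\chi\in C_c^\infty(0,\infty)$.

The numbers $Q_p(x,y)=-2\langle\xi_p(x),\xi_p(y)\rangle$ are $O(\varepsilon^2)$. All other arguments of $\chi$ are bounded below independently of $\varepsilon$. For small $\varepsilon$ we can therefore choose $\chi$ so that $K_\chi(x,y)$ is the identity. It follows that $t$ is a constant matrix. Choosing $\chi$ to isolate the individual values $Q_p(x,y)$ then shows that $t_{pp'}=0$ unless $Q_p\equiv Q_{p'}$.

The matrix $t$ does not annihilate the basis vector $p_0$. If it did, $\mathcal T$ would vanish on $L^2(O_{p_0})$. By Lemma 3.1 with $r=\infty$, it would vanish on one of the spaces $L^2(\Sigma_i)$, and so on both by self-adjointness.

We now construct the group. Let $I=\{p\in F:Q_p\equiv Q_{p_0}\}$, so that $t$ preserves $\mathbb C^I$. A section of the light cone over any open set spans $\mathbb R^{n+1,1}$. For $p\in I$, the families $\xi_p$ and $\xi_{p_0}$ have the same inner products, so $\xi_p=g_p\xi_{p_0}$ for some $g_p\in G$.

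Identify $p\in I\cap\Sigma_i$ with the coset $\Gamma_ig_p$. This makes $I$ a finite subset of the right $G$-set $(\Gamma_1\backslash G)\sqcup(\Gamma_2\backslash G)$. For $g\in G$, let $M(g)$ be the $I\times I$ matrix whose $(p,p')$ entry is 1 if $pg=p'$, and 0 otherwise. The $I\times I$ block of $K_\chi(x,y)$ is

$$\sum_{g\in G}\chi\big(-2\langle\xi_{p_0}(x),g\,\xi_{p_0}(y)\rangle\big)\,M(g).$$

Only countably many $g$ contribute. For almost every $(x,y)$ they give distinct arguments of $\chi$, since equality for $g\ne g'$ is a nontrivial real-analytic condition on $(x,y)$. So (5.1) yields

$$tM(g)=M(g)t\qquad\text{for all }g\in G. \tag{5.2}$$

For any coset $p$, put $D(p)=\{g\in G:pg\in I\}$. Then $D(pg)=g^{-1}D(p)$, and $p\in I$ exactly when $1\in D(p)$. The matrix $M(g)M(g^{-1})$ is the coordinate projection onto $\{p\in I:g\in D(p)\}$. By (5.2), $t$ commutes with all these projections. It therefore preserves $\mathbb C^{I_0}$, where

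$$I_0=\{p\in I:D(p)=D(p_0)\}.$$

Set

$$\Gamma_0=\{g\in G:gD(p_0)=D(p_0)\},\qquad I_i=I_0\cap(\Gamma_i\backslash G).$$

The matrix $t$ maps each of $\mathbb C^{I_1}$ and $\mathbb C^{I_2}$ into the other and does not annihilate $p_0$. So $I_1$ and $I_2$ are both nonempty.

For $p\in I_0$, we have $pg\in I_0$ if and only if $g\in\Gamma_0$. Hence each $I_i$ is a single finite orbit of $\Gamma_0$, and $\Gamma_0$ contains the full stabilizer $g_p^{-1}\Gamma_ig_p$ of each $p\in I_i$. Thus $\Gamma_0$ contains conjugates of $\Gamma_1$ and $\Gamma_2$ with finite index. In particular $\Gamma_0$ is discrete, and $X_1$ and $X_2$ are commensurable.

If $T$ is bijective, then $t^2=1$. By (5.2), $t$ is then an isomorphism between the permutation representations $\mathbb C^{I_1}$ and $\mathbb C^{I_2}$ of $\Gamma_0$. So $X_1$ and $X_2$ form a Sunada pair. □

## 6. Construction of Incommensurable Isoscattering Manifolds

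In this section we prove:

**Theorem 6.1.** *In every dimension $n+1\ge14$ there are strongly isoscattering classical Schottky manifolds of genus five that are not commensurable. In every dimension $n+1\ge8$ there are strongly isoscattering classical Schottky manifolds that do not form a Sunada pair.*

We twist a Fuchsian Schottky group by rotations about its invariant plane, and transplant each degree of spherical harmonics separately. This is a form of Sunada's method for compact groups; compare [24].

Let $\Gamma_0=\langle\alpha,\beta\rangle$ be a Fuchsian Schottky group of rank two. Let $K=\mathbb T\rtimes C$, where $\mathbb T$ is a compact abelian Lie group and $C$ is finite. Let $\varphi:\Gamma_0\to K$ be a homomorphism whose projection to $C$ is onto, and put $\Gamma=\varphi^{-1}(\mathbb T)$. This is a Fuchsian Schottky group of rank $|C|+1$.

Given representations $V_1,V_2:\mathbb T\to SO(m)$, set

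$$\Gamma_i=\{(\gamma,V_i(\varphi(\gamma))):\gamma\in\Gamma\}\subset SO_0(2,1)\times SO(m)\subset\mathrm{Isom}(\mathbb H^{m+2}).$$

The half-planes paired by the generators of $\Gamma$ extend to disjoint $O(m)$-invariant half-spaces. So $\Gamma_1$ and $\Gamma_2$ are classical Schottky groups.

**Lemma 6.2.** *Suppose that for every $\theta\in\mathbb T$ we have the identity of rational functions*

$$\sum_{c\in C}\frac1{\det(1-zV_1(c\theta))}=\sum_{c\in C}\frac1{\det(1-zV_2(c\theta))}. \tag{6.1}$$

*Then the manifolds $X_i=\Gamma_i\backslash\mathbb H^{m+2}$ are strongly isoscattering.*

*Proof.* The characters of the spaces $\mathcal H_k(V_i)$ of harmonic polynomials of degree $k$ have generating function $(1-z^2)/\det(1-zV_i)$. A character induced from $\mathbb T$ vanishes off $\mathbb T$, and on $\mathbb T$ it is the sum over $C$. So (6.1) provides unitary $K$-isomorphisms

$$\operatorname{Ind}_{\mathbb T}^K\mathcal H_k(V_1)\cong\operatorname{Ind}_{\mathbb T}^K\mathcal H_k(V_2)\qquad(k\ge0).$$

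Let $Z_i=K\times_{\mathbb T}\mathbb R^m$, with $\mathbb T$ acting by $V_i$. This is a disjoint union of $|C|$ Euclidean spaces. Expand a function of $(x,v)\in\mathbb R^2\times Z_1$ in spherical harmonics in $v/|v|$, and apply the isomorphisms above. This defines a unitary $K$-map

$$U:L^2(\mathbb R^2\times Z_1)\to L^2(\mathbb R^2\times Z_2).$$

It commutes with the spherical Laplacian and with all operations in the variables $(x,|v|)$. In particular it intertwines the harmonic oscillators, so $U$ and $U^{-1}$ preserve Schwartz functions. By using $O(m)$-invariant cutoffs, we see that they preserve smoothness on every $O(m)$-invariant, relatively open subset of the closed balls $|x|^2+|v|^2\le1$.

Regard these balls as copies of $\overline{\mathbb H}{}^{m+2}$. Let $\gamma\in\Gamma_0$ act on their union by its standard extension from $\mathbb H^2$, which changes only $(x,|v|)$, followed by $\varphi(\gamma)$. After the limit sets are removed, the quotient is $\bar X_i$.

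Choose a defining function that is invariant under the standard action of $\Gamma_0\times O(m)$, and use it on every ball. Then $U$ commutes with $\Gamma_0$, with the hyperbolic Laplacian, and with powers of $\rho$. So it carries solutions of the form (2.1) on $X_1$ to such solutions on $X_2$. Its restriction to the boundary is a bijective intertwiner. □

To solve (6.1), we let each $V_i$ omit only two characters from a $C$-invariant list. Ikeda [13] used this device to construct isospectral lens spaces. Adding trivial summands to $V_1$ and $V_2$ affects neither (6.1) nor the arguments below, so it is enough to treat dimensions 14 and 8.

*Proof of Theorem 6.1.* Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^4$, with coordinates $(x,y,w_0,w_1)$. Put $w_2=-w_0$ and $w_3=-w_1$, with indices taken modulo 4. Let the generator of $C=\mathbb Z/4$ fix $x$ and $y$ and replace $w_j$ by $w_{j+1}$. It permutes the eight characters

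$$a_j=x+w_j,\qquad b_j=y+w_j .$$

Each character defines a rotation of a plane. Let $V_1$ be the sum of the six planes other than $a_0$ and $b_1$, and let $V_2$ be the sum of the six planes other than $a_0$ and $b_3$. Thus $m=12$.

Write $P(a)=1-2z\cos a+z^2$. After multiplication by $\prod_jP(a_j)P(b_j)$, condition (6.1) becomes

$$\sum_jP(a_j)P(b_{j+1})=\sum_jP(a_j)P(b_{j-1}).$$

Only the terms containing two cosines need checking. We have

$$2\cos a_j\cos b_{j\pm1}=\cos(x+y+w_j+w_{j\pm1})+\cos(x-y+w_j-w_{j\pm1}).$$

For either choice of sign, as $j$ varies, each of $w_j+w_{j\pm1}$ and $w_j-w_{j\pm1}$ runs once through the four values $\pm w_0\pm w_1$. So (6.1) holds.

Let $\varphi(\alpha)$ generate $C$. Let $\varphi(\beta)=(x,y,w_0,w_1)$, where $x,y,w_0,w_1,2\pi$ are now fixed real numbers, linearly independent over $\mathbb Q$. By Lemma 6.2, the resulting Schottky manifolds of genus five and dimension 14 are strongly isoscattering.

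Suppose that they are commensurable. Then for some $N>0$, the element of $\Gamma_1$ over $\beta^N$ is conjugate in $G$ to the element of $\Gamma_2$ over some $\gamma\in\Gamma$. The group $\varphi(\Gamma)$ is generated by the $C$-orbit of $\varphi(\beta)$. So for some integers $k,l,l'$,

$$\varphi(\gamma)=(kx,ky,u_0,u_1),\qquad u_0=lw_0+l'w_1,\quad u_1=lw_1-l'w_0 .$$

Put $u_2=-u_0$ and $u_3=-u_1$. Conjugate isometries have the same rotation angles. So the multisets

$$\{\pm N(x+w_j)\}_{j\ne0}\cup\{\pm N(y+w_j)\}_{j\ne1}\quad\text{and}\quad\{\pm(kx+u_j)\}_{j\ne0}\cup\{\pm(ky+u_j)\}_{j\ne3}$$

agree modulo $2\pi$. By independence, they agree as multisets of integer linear forms in $x,y,w_0,w_1$. Thus $k=\pm N$, and after inverting $\gamma$ if necessary we may assume $k=N$.

Adding the three forms in which $x$ has coefficient $N$ gives $u_0=Nw_0$. Hence $l=N$, $l'=0$, and $u_1=Nw_1$. Adding the three forms in which $y$ has coefficient $N$ gives $u_1=-Nw_1$. This contradiction shows that the manifolds are not commensurable.

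For dimension 8 we use the weights of Ikeda's lens spaces $L(11;1,2,3)$ and $L(11;1,2,4)$. Take $\mathbb T=\mathbb Z/11$ and $C=(\mathbb Z/11)^\times$. Let $\varphi(\alpha)$ generate $C$, and let $\varphi(\beta)=1\in\mathbb T$. Let $V_1$ and $V_2$ have weights $(1,2,3)$ and $(1,2,4)$. From the list $1,\dots,5$ of nonzero residues up to sign, they omit $\{4,5\}$ and $\{3,5\}$.

Condition (6.1) is trivial for $\theta=0$. For $\theta\ne0$ it holds because

$$\sum_{c\in C}P(2\pi ac/11)\,P(2\pi bc/11)$$

is the same for all $a,b$ such that $a$, $b$, and $a\pm b$ are nonzero modulo 11. So the manifolds are strongly isoscattering.

In a Sunada pair, every element of $\Gamma_1$ is conjugate in $G$ to an element of $\Gamma_2$. Applied to $\beta$, this would give $c\in C$ with $\{\pm3c,\pm5c\}=\{\pm4,\pm5\}$. Then $5c=\pm5$ or $5c=\pm4$, so $c=\pm1$ or $c=\pm3$. But then $3c$ is $\pm3$ or $\pm2$, and neither lies in $\{\pm4,\pm5\}$. So the manifolds do not form a Sunada pair. □

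## References

[1] V. Bangert, *Sets with positive reach*, Arch. Math. 38 (1982).

[2] L. Battista, N. Le Quellec, and J. Souto, *A theorem of Wolpert, and some variations*, arXiv:2607.12977.

[3] M. I. Belishev, *A unitary invariant of a semi-bounded operator in reconstruction of manifolds*, J. Operator Theory 69 (2013).

[4] P. Bérard, *Transplantation et isospectralité I*, Math. Ann. 292 (1992).

[5] R. Brooks and O. Davidovich, *Isoscattering on surfaces*, J. Geom. Anal. 13 (2003).

[6] R. Brooks, R. Gornet, and P. Perry, *Isoscattering Schottky manifolds*, Geom. Funct. Anal. 10 (2000).

[7] T. Chinburg, E. Hamilton, D. Long, and A. Reid, *Geodesics and commensurability classes of arithmetic hyperbolic 3-manifolds*, Duke Math. J. 145 (2008).

[8] G. Courtois and I. Kim, *Isospectral finiteness on convex cocompact hyperbolic 3-manifolds*, arXiv:1612.04594.

[9] G. Crasta and I. Fragalà, *On the characterization of some classes of proximally smooth sets*, ESAIM Control Optim. Calc. Var. 22 (2016).

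[10] C. Fefferman and C. R. Graham, *Juhl's formulae for GJMS operators and Q-curvatures*, J. Amer. Math. Soc. 26 (2013).

[11] C. R. Graham and M. Zworski, *Scattering matrix in conformal geometry*, Invent. Math. 152 (2003).

[12] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

[13] A. Ikeda, *On lens spaces which are isospectral but not isometric*, Ann. Sci. École Norm. Sup. 13 (1980).

[14] V. Kapovitch and A. Lytchak, *The structure of submetries*, Geom. Topol. 26 (2022).

[15] J. Katz and D. B. McReynolds, *Isospectral congruence manifolds, spectral rigidity, and a converse to Vignéras*, arXiv:2610.39874.

[16] K. Krasnov and J.-M. Schlenker, *On the renormalized volume of hyperbolic 3-manifolds*, Comm. Math. Phys. 279 (2008).

[17] A. Lubotzky, B. Samuels, and U. Vishne, *Division algebras and noncommensurable isospectral manifolds*, Duke Math. J. 135 (2006).

[18] S. J. Patterson and P. Perry, *The divisor of Selberg's zeta function for Kleinian groups*, Duke Math. J. 106 (2001).

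[19] H. Pesce, *Une réciproque générique du théorème de Sunada*, Compositio Math. 109 (1997).

[20] G. Prasad and A. Rapinchuk, *Weakly commensurable arithmetic groups and isospectral locally symmetric spaces*, Publ. Math. IHÉS 109 (2009).

[21] A. Reid, *Isospectrality and commensurability of arithmetic hyperbolic 2- and 3-manifolds*, Duke Math. J. 65 (1992).

[22] A. Sá Barreto, *Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005).

[23] T. Sunada, *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985).

[24] C. Sutton, *Isospectral simply-connected homogeneous spaces and the spectral rigidity of group actions*, Comment. Math. Helv. 77 (2002).
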